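\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\kF}{\mathfrak{F}}
\newcommand{\kT}{\mathfrak{T}}
\newcommand{\cX}{\mathcal{X}}

\title[Nonabelian twists of Rankin--Selberg $L$-functions]{A standard zero-free region for nonabelian twists of Rankin--Selberg $L$-functions}
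\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ and $\pi'$ be unitary cuspidal automorphic representations of $\GL(n)$ and $\GL(n')$ over a number field. Harcos and Thorner gave an ineffective zero-free region of Siegel type for the $\GL(1)$-twists of $L(s,\pi\times\pi')$. We extend it, uniformly in $\dim\tau$, to the twists by all irreducible representations $\tau$ induced from a Hecke character through a tower of cyclic extensions. Once $\dim\tau$ exceeds a bound depending only on $(n,n')$, we obtain an effective standard zero-free region, with no exceptional zero and no self-duality hypothesis. Its constant depends only on $(n,n')$. If $\pi$ and $\pi'$ stay cuspidal under solvable base change, then this applies as soon as $\dim\tau\geq2$.
\end{abstract}

\maketitle

\section{Introduction and the main result}

The classical theory of Dirichlet $L$-functions modulo $q$ provides two zero-free intervals to the left of $s=1$. The standard one has length $c/\log q$ and is effective, but it allows an exceptional zero. Siegel's interval allows no exception, but it has length $c(\epsilon)q^{-\epsilon}$ and is ineffective. This paper concerns Rankin--Selberg $L$-functions for which the merits of the two can be combined.

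Let $F$ be a number field, and let $\kF_n$ be the set of unitary cuspidal automorphic representations of $\GL_n(\mathbb{A}_F)$. We write $\tilde\pi$ for the contragredient of $\pi\in\kF_n$ and $C(\pi)\geq3$ for its analytic conductor. Let $(\pi,\pi')\in\kF_n\times\kF_{n'}$. Twisting by $|\cdot|^{it}$ shifts $L(s,\pi\times\pi')$ vertically, so we state zero-free regions on the real axis.

Shahidi \cite{Shahidi} showed that $L(\sigma,\pi\times\pi')\neq0$ for $\sigma\geq1$. A standard region, with one possible exceptional zero, is known when $\pi$, $\pi'$, or $L(s,\pi\times\pi')$ is self-dual up to a shift \cite{Humphries,HumphriesThorner,W}. For arbitrary pairs, Brumley \cite{Brumley} gave an effective region whose width is a negative power of $C(\pi)C(\pi')$. Harcos and Thorner \cite[Theorem~1.1]{HT} proved that for every $\epsilon>0$ there is an ineffective $c=c(\pi,\pi',\epsilon)>0$ such that all $\chi\in\kF_1$ satisfy
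\begin{equation}\label{eq:HT}
|L(\sigma,\pi\times(\pi'\otimes\chi))|\geq c\,C(\chi)^{-\epsilon},\qquad\sigma\geq1-c\,C(\chi)^{-\epsilon}.
\end{equation}
They later made this region effective apart from one twisted $L$-function \cite{HT2}. Thorner \cite[Theorem~1.2]{Thorner} then found an ineffective $c=c(n,F,\pi',\epsilon)>0$ such that all $\pi\in\kF_n$ satisfy
\begin{equation}\label{eq:Thorner}
|L(\sigma,\pi\times\pi')|\geq c\,C(\pi)^{-\epsilon},\qquad\sigma\geq1-c\,C(\pi)^{-\epsilon}.
\end{equation}
For Hecke characters of finite order, recent preprints establish zero-free half-planes \cite{Liu,OpenAI}. They do not treat general $\pi$ and $\pi'$, and we do not use them.

We replace the character $\chi$ in \eqref{eq:HT} by a representation of the Weil group $W_F$. Call $K/F$ a \emph{tower} if it is a finite succession of cyclic extensions of prime degree. Every solvable Galois extension is a tower. Let $\kT_d$ be the set of isomorphism classes of \emph{irreducible} representations
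\[
\tau=\Ind_{W_K}^{W_F}\theta,
\]
where $K/F$ is a tower of degree $d$ and $\theta$ is a unitary Hecke character of $K$. Put $\kT=\bigcup_d\kT_d$. We say that $\tau$ is of \emph{nilpotent type} if $K$ can be chosen inside a nilpotent Galois extension of $F$. Thus $\kT_1=\kF_1$, and $\kT_2$ corresponds to the dihedral cusp forms on $\GL_2$. Every irreducible Artin representation with nilpotent or metabelian image is of nilpotent type. For $\tau\in\kT_d$, the $L$-function $L(s,\pi\times\pi'\times\tau)$ has degree $nn'd$ over $F$. We measure its complexity by
\[
Q(\tau)=(C(\pi)C(\pi'))^d\,C(\tau).
\]

Let $r(\pi)\leq n$ be the largest number of cuspidal constituents of a base change $\pi_K$, as $K/F$ runs over all towers. For example, $r(\pi)=1$ if some local component of $\pi$ is a twist of the Steinberg representation. Throughout the paper,
\[
r=r(\pi)r(\pi')\leq nn',\qquad\kappa(m)=m\cdot m!\cdot\bigl((m!)^2\bigr)!.
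\]
We call $\tau\in\kT_d$ \emph{large} if $d>\kappa(r)$, or if $\tau$ is of nilpotent type and $d>r$. When $r=1$, every $\tau$ of dimension at least $2$ is large.

\begin{theorem}\label{thm:main}
Let $\pi\in\kF_n$, $\pi'\in\kF_{n'}$, and $\epsilon>0$. There are effectively computable constants $c_1=c_1(n,n')>0$ and $c_2=c_2(n,n',[F:\Q],\epsilon)>0$ for which the following statements hold. For $\tau\in\kT_d$, put
\[
M(\tau)=c_2\,(C(\pi)C(\pi'))^{\epsilon}\,\frac{\log Q(\tau)}{d}.
\]
\begin{enumerate}
\item[(a)] If $\tau$ is large, then $L(s,\pi\times\pi'\times\tau)$ is entire, and
\begin{equation}\label{eq:main}
M(\tau)^{-d}\leq|L(\sigma,\pi\times\pi'\times\tau)|\leq M(\tau)^{d},\qquad\sigma\geq1-\frac{c_1}{\log Q(\tau)}.
\end{equation}
\item[(b)] There is a set $\mathcal{E}\subset\kT$, having $O_{n,n'}(\log\log X)$ members with $Q(\tau)\leq X$ for each $X\geq27$, such that the lower bound in \eqref{eq:main} holds for every $\tau\in\kT$ unless $\tau\otimes|\cdot|^{it}\in\mathcal{E}$ for some $|t|\leq1/\log Q(\tau)$.
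\item[(c)] There is an ineffective $c_3=c_3(n,F,\pi',\epsilon)>0$, independent of $d$, such that every $\tau\in\kT_d$ satisfies
\[
|L(\sigma,\pi\times\pi'\times\tau)|\geq c_3^{\,d}\,Q(\tau)^{-\epsilon},\qquad\sigma\geq1-c_3\,Q(\tau)^{-\epsilon}.
\]
\end{enumerate}
\end{theorem}

Part (a) is the principal result. Part (c) contains \eqref{eq:HT} and \eqref{eq:Thorner} as the case $d=1$. Its proof uses \eqref{eq:Thorner} for the boundedly many $d$ that (a) leaves open, and its new feature is the uniformity in $d$. When $d=1$, part (b) improves both occurrences of $C(\chi)^{-\epsilon}$ in \eqref{eq:HT} to $1/\log C(\chi)$, effectively, away from a very sparse sequence of characters.

\begin{remark}
If $\tau$ is large, then so is $\tau\otimes|\cdot|^{it}$. Hence
\[
L(\sigma+it,\pi\times\pi'\times\tau)\neq0,\qquad\sigma\geq1-\frac{c_1}{\log Q(\tau)+d[F:\Q]\log(|t|+1)}.
\]
For general $\pi$ and $\pi'$, the results quoted above give an exception-free region of width only $(|t|+1)^{-\epsilon}$, ineffectively, even for one fixed $\tau$. As an example, if $F=\Q$ and $r=1$, then the displayed region holds for $L(s,\pi\times\pi'\times f)$, where $f$ is any CM newform.
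\end{remark}

\begin{remark}
One would most like to have the lower bound in \eqref{eq:main} for all $\tau$, and in particular for all $\GL_1$-twists. We do not prove this. Our method counts poles and exceptional zeros in the same way, and the threshold $d>r$ is sharp for poles. Indeed, if $\pi$ and $\pi'$ correspond to Artin representations with nilpotent images whose tensor product is irreducible, and $\tau$ is the dual of that product, then $d=r$ and there is a pole at $s=1$.
\end{remark}

We state two applications in Section~\ref{sec:applications} and collect background in Section~\ref{sec:properties}. Section~\ref{sec:strategy} explains the strategy, which is carried out in Sections~\ref{sec:key} and~\ref{sec:main}. The applications are proved in Sections~\ref{sec:PNT} and~\ref{sec:fields}.

\section{Two applications}\label{sec:applications}

\subsection{A prime number theorem with the classical error term}
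Let $\Lambda_{\pi\times\pi'}(\ka)$ and $\Lambda_{\pi\times\pi'\times\tau}(\ka)$ be the Dirichlet coefficients of $-L'/L$ for the corresponding $L$-functions. The Siegel--Walfisz theorem \cite[Theorem~2.1]{HT} saves an arbitrary power of $\log x$, ineffectively, for twists by ray class characters. Large twists admit a stronger estimate.

\begin{theorem}\label{thm:PNT}
Let $\pi\in\kF_n$ and $\pi'\in\kF_{n'}$. There is a constant $c_4=c_4(\pi,\pi')>0$ such that if $\tau\in\kT_d$ is large, $x\geq3$, and $\log C(\tau)\leq\sqrt{\log x}$, then
\[
\sum_{\N\ka\leq x}\Lambda_{\pi\times\pi'\times\tau}(\ka)\ll_{\pi,\pi'}x\exp\bigl(-c_4\sqrt{(\log x)/d}\bigr).
\]
Both constants are effective.
\end{theorem}

\begin{remark}
Suppose that $r=1$, and fix a nilpotent or metabelian Galois extension $E/F$. For a conjugacy class $\mathcal{C}$ of $\Gal(E/F)$, let $\psi(x;\mathcal{C})$ be $1/|\mathcal{C}|$ times the sum of $\Lambda_{\pi\times\pi'}(\kp^j)$ over the unramified prime powers with $\N\kp^j\leq x$ and $\mathrm{Frob}_{\kp}^j\in\mathcal{C}$. If $\mathcal{C}_1$ and $\mathcal{C}_2$ have the same image in the abelianization, then Theorem~\ref{thm:PNT} and character orthogonality give
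\[
\psi(x;\mathcal{C}_1)-\psi(x;\mathcal{C}_2)\ll x\exp(-c\sqrt{\log x}),
\]
with effective constants depending on $(\pi,\pi',E)$.
\end{remark}

\subsection{Uniformity in the number field}
Stark \cite{Stark} showed that an exceptional zero of the Dedekind zeta function of a normal extension already occurs in a subextension of degree at most two. The next result is an analogue. It makes the zero-free region in \eqref{eq:HT} uniform under all solvable base changes.

\begin{theorem}\label{thm:fields}
Let $\pi\in\kF_n$, $\pi'\in\kF_{n'}$, and $\epsilon>0$. There are an effective $c_5=c_5(n,n')>0$ and an ineffective $c_6=c_6(\pi,\pi',\epsilon)>0$ such that the following hold for every tower $K/F$ and every unitary Hecke character $\theta$ of $K$.
\begin{enumerate}
\item[(a)] Suppose that $r=1$ and that $L(s,\pi_K\times(\pi'_K\otimes\theta))$ has a real zero
\[
\beta\geq1-c_5/\log\bigl((C(\pi)C(\pi'))^{[K:F]}C(\theta)\bigr).
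\]
Then there is $\chi\in\kF_1$ with $\theta=\chi\circ\N_{K/F}$, $C(\chi)\leq C(\theta)^2$, and $L(\beta,\pi\times(\pi'\otimes\chi))=0$.
\item[(b)] For any $r$, we have $L(\sigma,\pi_K\times(\pi'_K\otimes\theta))\neq0$ when $\sigma\geq1-c_6\,C(\theta)^{-\epsilon}$.
\end{enumerate}
\end{theorem}

\section{Properties of $L$-functions}\label{sec:properties}

Unless we indicate otherwise, implied constants are effective and depend only on $(n,n')$. In particular, they do not depend on any number field. Characters are unitary and one-dimensional, and we identify the Hecke characters of a number field $k$ with the characters of $W_k$. Cuspidal representations are unitary, and an isobaric representation means an isobaric sum of these. We put
\[
\vartheta=1/(\max(n,n')^2+1).
\]

\subsection{Rankin--Selberg $L$-functions}
We use the conventions of \cite[Section~3]{HT}. Let $D_k$ be the absolute discriminant of $k$. An $L$-function of degree $m$ over $k$, with conductor $\kq$ and gamma factors $\Gamma_v(s+\mu_j(v))$, has analytic conductor
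\[
D_k^m\,\N\kq\prod_{v\mid\infty}\prod_{j=1}^m(|\mu_j(v)|+3)^{[k_v:\R]}\geq3^{m[k:\Q]}.
\]

Let $\rho$ and $\rho'$ be cuspidal over $k$, of ranks at most $\max(n,n')$. The function $L(s,\rho\times\tilde\rho')$ is entire unless $\rho=\rho'\otimes|\cdot|^{iu}$ for some $u\in\R$, in which case its only pole is a simple one at $1-iu$. It has no zeros with $\Re s\geq1$. By \cite{LRS,MS}, the local roots of $L(s,\rho\times\rho')$ at $\kp$ have modulus at most $\N\kp^{1-2\vartheta}$, and its gamma shifts have real part at least $-1+2\vartheta$. Thus its zeros with $\Re s\geq1-\vartheta$ are nontrivial. The local conductor bounds in \cite{BH} and \cite[Lemma~A.2]{Humphries} give
\begin{equation}\label{eq:RSconductor}
\log C(\rho\times\rho')\ll\log(C(\rho)C(\rho')).
\end{equation}
Here the bounded loss at each archimedean place is absorbed, because $C(\rho)\geq3^{[k:\Q]}$.

Hadamard factorization \cite[Section~5.3]{IK} and Stirling's formula show that, for $1-\vartheta\leq\sigma\leq2$ away from zeros and poles,
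\begin{equation}\label{eq:Hadamard}
\Re\frac{L'}{L}(\sigma,\rho\times\rho')=\sum_{\omega}\Re\frac1{\sigma-\omega}-\sum_w\Re\frac1{\sigma-w}+O\bigl(\log(C(\rho)C(\rho'))\bigr).
\end{equation}
Here $\omega$ runs over the nontrivial zeros and $w$ over the poles. Zeros are always counted with multiplicity.

If $\Pi$ is isobaric, then $-L'(s,\Pi\times\tilde\Pi)/L(s,\Pi\times\tilde\Pi)$ has nonnegative Dirichlet coefficients \cite[Lemma~a]{HR}. In particular,
\begin{equation}\label{eq:positivity}
\frac{L'}{L}(\sigma,\Pi\times\tilde\Pi)\leq0,\qquad\sigma>1.
\end{equation}
Finally, \cite[Lemma~3.2]{HT} gives
\begin{equation}\label{eq:convexity}
L(1+\eta,\pi\times\tilde\pi)\ll_{[F:\Q],\epsilon}C(\pi)^{\epsilon}/\eta,\qquad0<\eta\leq1.
\end{equation}

\subsection{Base change and induction}
Conjugates and composita of towers are towers. If $\Omega/k$ is a solvable Galois extension, then an intermediate field $K$ is a tower over $k$ exactly when $W_K$ is subnormal in $W_k$.

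Let $K/k$ be a tower. An isobaric representation $\Pi$ over $k$ has an isobaric base change $\Pi_K$, and an isobaric representation over $K$ has an isobaric automorphic induction to $k$. At every place, these operations correspond to restriction and induction of Langlands parameters. See \cite[Chapter~3]{AC}, \cite[Section~VII.2]{HarrisTaylor}, and \cite{Henniart}.

Restriction multiplies a local conductor exponent by at most the ramification index, and it moves each gamma shift by at most $1$. Therefore, if $\Pi$ has rank $m$, then
\begin{equation}\label{eq:BCconductor}
C(\Pi_K)\leq D_K^m\,C(\Pi)^{2[K:k]}.
\end{equation}
The different of a compositum divides the product of the differents. So if $\Omega$ is the compositum of $K_1,\dots,K_J$, then
\begin{equation}\label{eq:compositum}
D_\Omega\leq\prod_jD_{K_j}^{[\Omega:K_j]}.
\end{equation}

\subsection{Twists by representations of the Weil group}
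Let $k/F$ be a tower, and let $\varphi_v$ and $\varphi'_v$ be the Langlands parameters of $\pi_k$ and $\pi'_k$. For a finite-dimensional unitary representation $\xi$ of $W_k$, we abbreviate
\[
\mathcal{L}(s,\xi)=L(s,\pi_k\times\pi'_k\times\xi)=\prod_{v\nmid\infty}L(s,\varphi_v\otimes\varphi'_v\otimes\xi_v).
\]
The local factors are additive and inductive \cite{Tate}. Hence, for a tower $K/k$,
\begin{equation}\label{eq:formalism}
\mathcal{L}(s,\xi_1\oplus\xi_2)=\mathcal{L}(s,\xi_1)\mathcal{L}(s,\xi_2),\qquad
\mathcal{L}(s,\Ind_{W_K}^{W_k}\xi)=\mathcal{L}(s,\xi).
\end{equation}
For a character $\theta$ of $W_K$, we have
\begin{equation}\label{eq:factor}
\mathcal{L}(s,\theta)=\prod_{\rho,\rho'}L(s,\rho\times(\rho'\otimes\theta)),
\end{equation}
where $\rho$ and $\rho'$ run over the cuspidal constituents of $\pi_K$ and $\pi'_K$, with multiplicity. There are at most $r$ factors.

Call $\xi$ \emph{accessible} if it is a direct sum of representations induced from characters along towers over $k$. Then $\mathcal{L}(s,\xi)$ is a product of Rankin--Selberg $L$-functions. Its poles lie on $\Re s=1$, and its zeros lie in $\Re s<1$.

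Let $\tau=\Ind_{W_K}^{W_F}\theta$ have dimension $d$; it need not be irreducible here. The completed $L$-functions of $\tau$ and $\theta$ coincide, so the duplication formula and the definition of the analytic conductor give
\begin{equation}\label{eq:tauconductor}
C(\theta)\leq C(\tau)\leq C(\theta)^2,\qquad C(\tau\otimes|\cdot|^{it})\leq C(\tau)(|t|+1)^{d[F:\Q]}.
\end{equation}
In particular, $Q(\tau\otimes|\cdot|^{it})\leq Q(\tau)^2$ for $|t|\leq1$. Let $\kq$ be the product of the conductors of $\pi$ and $\pi'$. From the local factors, we obtain
\begin{equation}\label{eq:coefficients}
|\Lambda_{\pi\times\pi'\times\tau}(\kp^j)|\leq
\begin{cases}
d\,|\Lambda_{\pi\times\pi'}(\kp^j)|\leq\frac d2\bigl(\Lambda_{\pi\times\tilde\pi}(\kp^j)+\Lambda_{\pi'\times\tilde\pi'}(\kp^j)\bigr)&\text{if }\kp\nmid\kq,\\[2pt]
nn'd\,\N\kp^{j(1-2\vartheta)}\log\N\kp&\text{for all }\kp.
\end{cases}
\end{equation}

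\section{Overall strategy}\label{sec:strategy}

The heart of the paper is a theorem of Landau--Page type in which each twist is weighted by its dimension.

\begin{proposition}\label{prop:key}
There is an effective $c_0=c_0(n,n')\in(0,\vartheta)$ with the following property. Let $Q\geq3$. Let $\nu(\tau)$ denote either the number of zeros of $\mathcal{L}(s,\tau)$ in the interval $[1-c_0/\log Q,1)$, or the order of its pole at $s=1$. Then
\[
\sum_{\tau\in\kT,\ Q(\tau)\leq Q}\nu(\tau)\dim\tau\leq\kappa(r).
\]
If the sum is restricted to $\tau$ of nilpotent type, then it is at most $r$.
\end{proposition}

It follows that $\nu(\tau)=0$ for large $\tau$. Section~\ref{sec:main} turns this into bounds for $L$-values.

The simplest case shows the mechanism. Suppose that $r=1$ and that $\tau$ is induced from a character $\theta$ of a quadratic extension $K/F$. Let $\theta'\neq\theta$ be its conjugate. A zero of $\mathcal{L}(s,\tau)$ is a zero of both
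\[
L(s,\pi_K\times(\pi'_K\otimes\theta))\qquad\text{and}\qquad L(s,\pi_K\times(\pi'_K\otimes\theta')).
\]
The second factors are different cuspidal representations, and the Landau--Page argument forbids both pairs from having a zero very close to $1$. Thus Galois conjugation takes over the role that self-duality plays in the classical proofs.

In general, base changes can fail to be cuspidal, and the conjugates of $\theta$ can coincide on their common field of definition. We first show that characters carry at most $r$ exceptional zeros in total (Lemma~\ref{lem:characters}). For nilpotent extensions, the zero counts are the multiplicities of a representation of dimension at most $r$. This is the idea of Heilbronn \cite{Heilbronn} and Stark \cite{Stark}. For general towers, that representation is not available, because $\mathcal{L}(s,\xi)$ is not known to continue for every representation $\xi$ of a solvable group. We construct it on a suitable Fitting subgroup and bound the index of that subgroup (Lemma~\ref{lem:group}). Finally, we apply these lemmata only to the top few steps of the tower. This makes $c_0$ independent of $\dim\tau$.

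\section{Establishing the key proposition}\label{sec:key}

\subsection{A Landau--Page lemma}
Results like the next one appear in \cite{BTZ,HT2,Thorner}. We include a proof because we must allow poles, and we need a constant independent of the field.

\begin{lemma}\label{lem:Page}
Let $\rho_0,\rho_1,\rho_2$ be cuspidal over a number field, with ranks at most $\max(n,n')$ and analytic conductors at most $X$. For $j=1,2$, let $\beta_j$ be a real zero of $L(s,\rho_j\times\tilde\rho_0)$. If $(\rho_1,\beta_1)=(\rho_2,\beta_2)$, assume that this zero is multiple. Then $\max(1-\beta_1,1-\beta_2)\gg1/\log X$.
\end{lemma}

\begin{proof}
Let $\delta$ be the maximum. We may assume that $\delta\leq\vartheta/40$. Write $L_{ab}(s)=L(s,\rho_a\times\tilde\rho_b)$, so that $L_{ba}(s)=\overline{L_{ab}(\bar s)}$. The product of the nine functions $L_{ab}$ is $L(s,\Pi\times\tilde\Pi)$, where $\Pi=\rho_0\boxplus\rho_1\boxplus\rho_2$. The three diagonal factors have simple poles at $1$. The factors $L_{10},L_{01},L_{20},L_{02}$ supply four zeros in $[1-\delta,1)$.

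We match every pole $w$ of an off-diagonal factor with a further zero at $w-(1-\beta_2)$. If $L_{ab}$ has a pole at $1-iu$, then $L_{ac}(s)=L_{bc}(s+iu)$ for every $c$. Since $L_{20}(\beta_2)=L_{02}(\beta_2)=0$, this identity and complex conjugation give the matching
\[
\begin{array}{c|cccccc}
\text{pole of}&L_{12}&L_{21}&L_{10}&L_{01}&L_{20}&L_{02}\\\hline
\text{zero of}&L_{10}&L_{01}&L_{12}&L_{21}&L_{22}&L_{00}
\end{array}
\]
The second row consists of six different factors. A matched zero can coincide with one of the original four only in the first two columns, and only if $(\rho_1,\beta_1)=(\rho_2,\beta_2)$. In that case the zero is multiple, so it may be counted twice.

Sum \eqref{eq:Hadamard} over the nine factors at $\sigma=1+40\delta$, apply \eqref{eq:positivity}, and discard all other zeros. The terms of a matched pole and zero differ by at most $\delta/(\sigma-1)^2$. Therefore
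\[
\frac4{41\delta}\leq\frac3{40\delta}+\frac6{1600\delta}+O(\log X).
\]
Since $\frac4{41}>\frac3{40}+\frac6{1600}$, the lemma follows.
\end{proof}

\subsection{Twists by characters}
Fix $\delta\in(0,1)$. For accessible $\xi$, let $\nu(\xi)$ be the number of zeros of $\mathcal{L}(s,\xi)$ in $[1-\delta,1)$. Alternatively, let $\nu(\xi)$ be the order of its pole at $1$. Everything below applies to both choices.

By \eqref{eq:formalism}, the function $\nu$ takes nonnegative integer values, is additive, and is invariant under induction along towers. Hence it is also invariant under conjugation by $W_F$. If $E/F$ and $E'/E$ are towers and $\mu$ is a character of $W_{E'}$, then
\begin{equation}\label{eq:monotone}
\nu(\mu)\geq\sum_{\lambda|_{W_{E'}}=\mu}\nu(\lambda),
\end{equation}
where $\lambda$ runs over characters of $W_E$. It suffices to check this when $E'/E$ is cyclic of prime degree. Then either the sum is empty, or the representation induced from $\mu$ is the direct sum of the extensions of $\mu$.

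\begin{lemma}\label{lem:characters}
For each integer $T\geq1$, there is an effective $c=c(n,n',T)>0$ with the following property. Let $E/F$ be a tower, and let $\cX$ be a set of at most $T$ characters of $W_E$. Suppose that $\pi_E$, $\pi'_E$, and the members of $\cX$ have analytic conductors at most $X$. If $\delta\leq c/\log X$, then $\sum_{\lambda\in\cX}\nu(\lambda)\leq r$.
\end{lemma}

\begin{proof}
We use induction on $T$. Suppose first that no quotient of two distinct members of $\cX$ has order at most $n'$; this is automatic if $T=1$. Fix a pair $(\rho,\rho')$ of cuspidal constituents of $\pi_E$ and $\pi'_E$. The representations $\rho'\otimes\lambda$ with $\lambda\in\cX$ have distinct central characters, so they are distinct. By \eqref{eq:RSconductor} and Lemma~\ref{lem:Page}, the functions $L(s,\rho\times(\rho'\otimes\lambda))$ have at most one zero in $[1-\delta,1)$ in total. They also have at most one pole at $1$ in total. Summing over the at most $r$ pairs in \eqref{eq:factor} gives the claim.

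Otherwise, let $E'/E$ be the cyclic extension cut out by a quotient $\lambda_1/\lambda_2\neq1$ of order at most $n'$. The conductor-discriminant formula gives $D_{E'}\leq X^{2n'}$. By \eqref{eq:BCconductor}, all the relevant conductors over $E'$ are at most $X^{O(1)}$. Restricting $\cX$ to $W_{E'}$ identifies $\lambda_1$ and $\lambda_2$, and by \eqref{eq:monotone} it does not decrease the sum. The induction hypothesis now applies.
\end{proof}

\subsection{Passing to higher dimensions}
We recall a standard fact about monomial representations.

\begin{lemma}\label{lem:monomial}
Let $A$ be a normal subgroup of $B$ with finite nilpotent quotient. Let $\xi$ be an irreducible finite-dimensional unitary representation of $B$ with $\xi(A)$ abelian. Then $\xi$ is induced from a character of a subgroup containing $A$.
\end{lemma}

\begin{proof}
We use induction on $[B:A]$. Enlarge $A$ to a maximal normal subgroup with abelian image. We may assume that $A\neq B$. If $\xi(A)$ were scalar, then adjoining a nontrivial central element of $B/A$ would contradict maximality. So $\xi|_A$ is not isotypic. By Clifford theory, $\xi$ is induced from an irreducible representation of a proper subgroup containing $A$, in which $A$ acts by scalars. Apply the induction hypothesis to that representation.
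\end{proof}

\begin{lemma}\label{lem:group}
Let $k/F$ be a tower, and let $\Omega/k$ be a solvable Galois extension. Put $G=W_k$ and $A_0=W_\Omega$. Let $\cX$ be a finite $G$-stable set of characters of $A_0$, and let $m=\sum_{\lambda\in\cX}\nu(\lambda)$. Let
\[
\tau_j=\Ind_{H_j}^G\theta_j,\qquad1\leq j\leq J,
\]
be distinct irreducible representations, where $H_j\supseteq A_0$ is subnormal in $G$ and $\theta_j$ is a character with $\theta_j|_{A_0}\in\cX$. Then
\[
\sum_j\nu(\tau_j)\dim\tau_j\leq\kappa(m).
\]
If $G/A_0$ is nilpotent, then the sum is at most $m$.
\end{lemma}

\begin{proof}
If $m=0$, then the claim follows from \eqref{eq:monotone}, so let $m\geq1$. In this proof, we consider only subnormal subgroups of $G$ containing $A_0$. We consider only those representations of them whose restriction to $A_0$ is a sum of members of $\cX$. This condition is preserved by induction, restriction, and conjugation, and each subgroup has finitely many irreducible representations satisfying it. We write $\langle\,\cdot,\cdot\,\rangle$ for the multiplicity pairing.

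Let $m(H)$ be the sum of $\nu(\lambda)$ over the characters $\lambda$ of $H$. By \eqref{eq:monotone},
\[
m(H)\leq m(H')\leq m(A_0)=m\qquad\text{whenever }H'\subseteq H.
\]
Call $H$ \emph{full} if $m(H)=m$. If $H$ is full and $H'\subseteq H$, then \eqref{eq:monotone} must be an equality for every character $\mu$ of $H'$:
\begin{equation}\label{eq:equality}
\nu(\mu)=\sum_{\lambda|_{H'}=\mu}\nu(\lambda).
\end{equation}

\emph{Step 1: nilpotent quotients.} Let $A\subseteq B$ be normal subgroups of $G$, with $A$ full and $B/A$ nilpotent. Every group between $A$ and $B$ is then subnormal. By Lemma~\ref{lem:monomial}, each irreducible representation $\xi$ of $B$ with $\xi(A)$ abelian is accessible. Summing over these $\xi$, we define
\[
V=\bigoplus_\xi\xi^{\oplus\nu(\xi)}.
\]
Let $A\subseteq Y\subseteq B$, and let $\lambda$ be a character of $Y$. The constituents of $\Ind_Y^B\lambda$ are among these $\xi$, so
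\[
\nu(\lambda)=\nu(\Ind_Y^B\lambda)=\langle V,\Ind_Y^B\lambda\rangle=\langle V|_Y,\lambda\rangle.
\]
Taking $Y=A$ shows that $\dim V=m$. It also follows that $Y$ is full whenever $V(Y)$ is abelian. If $G/A_0$ is nilpotent, then the choice $(A,B)=(A_0,G)$ proves the last assertion of the lemma.

\emph{Step 2: a full normal subgroup of bounded index.} Let $A$ be maximal among the full normal subgroups of $G$. We claim that
\begin{equation}\label{eq:index}
[G:A]\leq m!\cdot\bigl((m!)^2\bigr)!.
\end{equation}
The group $G$ permutes the at most $m$ characters $\lambda$ of $A$ with $\nu(\lambda)>0$. The kernel $G_1$ of this action contains $A$ and has index at most $m!$. Let $B/A$ be the Fitting subgroup of $G_1/A$. Then $B$ is normal in $G$, and Step~1 provides a representation $V$ of $B$. It has three properties.
\begin{itemize}
\item Its kernel is normal in $G$, because $\nu$ is invariant under conjugation.
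\item The group $V(A)$ is central in $V(B)$, because $B$ fixes each character occurring in $V|_A$.
\item There is a group $A\subseteq\Delta\subseteq B$ with $[B:\Delta]\leq m!$ and $V(\Delta)$ abelian. Indeed, by Lemma~\ref{lem:monomial}, $V$ is a direct sum of $m$ lines that $B$ permutes and $A$ preserves. Let $\Delta$ be the kernel of this permutation action.
\end{itemize}

We now use the measuring argument of Chermak and Delgado \cite{CD}. For $A\subseteq Y\subseteq B$, let $Y^*\supseteq A$ be the preimage in $B$ of the centralizer of $V(Y)$, and put $f(Y)=[Y:A][Y^*:A]$. Let $Y\vee Z$ denote the group generated by $Y$ and $Z$. We have
\[
[Y:A][Z:A]\leq[Y\cap Z:A][Y\vee Z:A],
\]
as well as $(Y\vee Z)^*=Y^*\cap Z^*$, $(Y\cap Z)^*\supseteq Y^*\vee Z^*$, and $Y^{**}\supseteq Y$. Hence
\[
f(Y)f(Z)\leq f(Y\cap Z)f(Y\vee Z),\qquad f(Y^*)\geq f(Y).
\]
The groups that maximize $f$ are therefore closed under intersection and under $Y\mapsto Y^*$. The smallest of them, $Y_0$, satisfies $Y_0\subseteq Y_0^*$. Thus $V(Y_0)$ is abelian, and $Y_0$ is full. Since $\ker V$ is normal in $G$, the function $f$ is invariant under conjugation by $G$, so $Y_0$ is normal in $G$. By the maximality of $A$, we have $Y_0=A$. Consequently,
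\[
[\Delta:A]^2\leq f(\Delta)\leq f(A)=[B:A],
\]
which gives $[B:A]\leq[B:\Delta]^2\leq(m!)^2$.

The Fitting subgroup of a finite solvable group contains its own centralizer. So if it has order $b$, then the group has order at most $b\cdot(b-1)!=b!$. Thus $[G_1:A]\leq((m!)^2)!$, and \eqref{eq:index} follows.

\emph{Step 3: conclusion.} Let $\mu_j$ be the restriction of $\theta_j$ to $H_j\cap A$. By \eqref{eq:monotone} and \eqref{eq:equality},
\[
\nu(\tau_j)=\nu(\theta_j)\leq\nu(\mu_j)=\sum_{\lambda|_{H_j\cap A}=\mu_j}\nu(\lambda),
\]
where $\lambda$ runs over characters of $A$. Each $\lambda$ in this sum occurs in $\Ind_{H_j\cap A}^A\mu_j$, which is a summand of $\tau_j|_A$ by Mackey's formula. Frobenius reciprocity now gives
\[
\sum_j\nu(\tau_j)\dim\tau_j\leq\sum_\lambda\nu(\lambda)\sum_j\langle\tau_j,\Ind_A^G\lambda\rangle\dim\tau_j\leq m\,[G:A]\leq\kappa(m).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
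We take $\delta=c_0/\log Q$ and prove both assertions at once. Let $b=\kappa(r)$ in the general case and $b=r$ in the nilpotent case. In the latter case, we choose each inducing field inside a nilpotent Galois extension of $F$. Put $T=2\kappa(nn')\geq2b$.

\emph{Step 1: families of bounded total dimension.} Let $k/F$ and $K_j/k$ be towers. Let $\tau_j=\Ind_{W_{K_j}}^{W_k}\theta_j$ be distinct irreducible representations such that
\[
\sum_j[K_j:k]\leq T,\qquad(C(\pi)C(\pi'))^{[K_j:F]}C(\theta_j)\leq Q.
\]
We claim that, if $c_0$ is small enough in terms of $(n,n')$, then
\begin{equation}\label{eq:bounded}
\sum_j\nu(\tau_j)\dim\tau_j\leq b.
\end{equation}

Let $\Omega$ be the compositum of all the conjugates of the $K_j$ over $k$. Then $\Omega/k$ is a solvable Galois extension of degree at most $T!$, and it is nilpotent in the nilpotent case. By \eqref{eq:compositum}, we have $D_\Omega\leq Q^{T\cdot T!}$. Let $\cX$ consist of the $W_k$-conjugates of the restrictions of the $\theta_j$ to $W_\Omega$, so that $|\cX|\leq T$. By \eqref{eq:BCconductor}, the analytic conductors of $\pi_\Omega$, $\pi'_\Omega$, and the members of $\cX$ are at most $Q^{O(1)}$. Lemma~\ref{lem:characters} gives $\sum_{\lambda\in\cX}\nu(\lambda)\leq r$, and Lemma~\ref{lem:group} gives \eqref{eq:bounded}.

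\emph{Step 2: one representation of high dimension.} Let $\tau=\Ind_{W_K}^{W_F}\theta\in\kT$ satisfy $Q(\tau)\leq Q$ and $\dim\tau>b$. We show that $\nu(\tau)=0$. Write the tower as $F=F_0\subset\dots\subset F_h=K$, with cyclic steps of prime degree. Choose $i$ so that
\[
[K:F_i]\leq b<[K:F_{i-1}].
\]
Put $k=F_i$, $e=[K:k]$, $\ell=[k:F_{i-1}]$, and $\xi=\Ind_{W_K}^{W_k}\theta$. Both $\xi$ and its induction to $W_{F_{i-1}}$ are irreducible, because they induce $\tau$. By Mackey's criterion, the $\ell$ conjugates of $\xi$ under $\Gal(k/F_{i-1})$ are distinct. Each is induced from a conjugate of $\theta$, and $\nu$ takes the value $\nu(\tau)$ on each.

Since $\ell e>b$, we can select $J=\lfloor b/e\rfloor+1$ of these conjugates. Then $b<Je\leq2b$. By \eqref{eq:bounded}, we have $Je\,\nu(\tau)\leq b$, so $\nu(\tau)=0$.

\emph{Step 3: the whole family.} Suppose that the sum in the proposition exceeds $b$, and take a minimal subfamily for which it still does. Every member has $\nu(\tau)\geq1$, hence dimension at most $b$ by Step~2. By minimality, the total dimension is at most $2b$. This contradicts \eqref{eq:bounded} with $k=F$. \qed

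\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We take $c_1=c_0/8$.

\subsection{From a zero-free disk to bounds}

\begin{lemma}\label{lem:bounds}
Let $\tau\in\kT_d$ and $Q=Q(\tau)$. Suppose that $\mathcal{L}(s,\tau)$ has no zero in the disk $|s-1|\leq2c_1/\log Q$. Then the lower bound in \eqref{eq:main} holds, for a suitable $c_2$. If $\mathcal{L}(s,\tau)$ is entire, then the upper bound holds as well.
\end{lemma}

\begin{proof}
Put $\eta_1=c_1/\log Q$ and $\eta=d/\log Q$. Since $Q\geq27^d$, we have $\eta_1<\eta<1$.

First let $\sigma\geq1+\eta$. By \eqref{eq:coefficients} and the nonnegativity of the coefficients of $\log L(s,\pi\times\tilde\pi)$ and $\log L(s,\pi'\times\tilde\pi')$,
\[
\frac1d\bigl|\log|\mathcal{L}(\sigma,\tau)|\bigr|\leq\frac12\log\bigl(L(1+\eta,\pi\times\tilde\pi)L(1+\eta,\pi'\times\tilde\pi')\bigr)+O\Bigl(\sum_{\kp\mid\kq}\N\kp^{-2\vartheta}\Bigr).
\]
The last term is at most $\frac\epsilon2\log\N\kq+O_{[F:\Q],\epsilon}(1)$. Thus \eqref{eq:convexity} gives
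\begin{equation}\label{eq:right}
\frac1d\bigl|\log|\mathcal{L}(\sigma,\tau)|\bigr|\leq\log\frac1\eta+\epsilon\log(C(\pi)C(\pi'))+O_{[F:\Q],\epsilon}(1).
\end{equation}
This is \eqref{eq:main} in the range $\sigma\geq1+\eta$.

Next write $\tau=\Ind_{W_K}^{W_F}\theta$ and use \eqref{eq:factor}. Each $\rho$ and each $\rho'\otimes\theta$ there has analytic conductor at most $Q^{O(1)}$. Let $Z(\sigma)=\sum_\omega\Re\,(\sigma-\omega)^{-1}$, summed over the nontrivial zeros of all the factors. For each factor, we apply \eqref{eq:Hadamard} and \eqref{eq:positivity} with $\Pi=\tilde\rho\boxplus(\rho'\otimes\theta)$. This gives
\[
0\leq Z(\sigma)\ll\frac1{\sigma-1}+\log Q\ll\log Q,\qquad1+\eta_1\leq\sigma\leq2.
\]
Let $\sigma_1=1+\eta_1$ and $|\sigma-1|\leq\eta_1$. By hypothesis, $|\sigma-\omega|\geq\eta_1$ for every $\omega$, so $|\sigma_1-\omega|\leq3|\sigma-\omega|$. Hence
\[
\Bigl|\frac1{\sigma-\omega}-\frac1{\sigma_1-\omega}\Bigr|\leq\frac{6\eta_1}{|\sigma_1-\omega|^2}\leq6\Re\frac1{\sigma_1-\omega}.
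\]
It follows that $Z(\sigma)\ll\log Q$ throughout $[1-\eta_1,2]$.

Let $P(s)=\prod_w(s-w)$, where $w$ runs over the poles of $\mathcal{L}(s,\tau)$ with multiplicity. By \eqref{eq:Hadamard}, the derivative of $\log|P(\sigma)\mathcal{L}(\sigma,\tau)|$ is $O(\log Q)$ on this interval. Therefore
\[
|P(\sigma)\mathcal{L}(\sigma,\tau)|=e^{O(d)}\,|P(1+\eta)\mathcal{L}(1+\eta,\tau)|,\qquad1-\eta_1\leq\sigma\leq1+\eta.
\]
Every $w$ has real part $1$, so $|P(\sigma)|\leq|P(1+\eta)|$ in this range. If $\mathcal{L}(s,\tau)$ is entire, then $P=1$. Both claims now follow from \eqref{eq:right}.
\end{proof}

\subsection{Large twists}
Let $\tau$ be large. Then every $\tau\otimes|\cdot|^{it}$ is large. Proposition~\ref{prop:key} for poles shows that $\mathcal{L}(s,\tau)$ is entire. Proposition~\ref{prop:key} for zeros, applied with $Q(\tau)^2$ in place of $Q$, shows that $\mathcal{L}(s,\tau)\neq0$ when
\[
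\Re s\geq1-\frac{c_0}{2\log Q(\tau)},\qquad|\Im s|\leq1.
\]
Lemma~\ref{lem:bounds} gives part (a).

\subsection{The exceptional set}
Let $\mathcal{E}$ be the set of $\tau\in\kT$ for which $\mathcal{L}(s,\tau)$ has a real zero $\beta\geq1-c_0/(2\log Q(\tau))$. For $Y\geq3$, Proposition~\ref{prop:key} with $Q=Y^2$ shows that at most $\kappa(r)$ members of $\mathcal{E}$ satisfy $Y<Q(\tau)\leq Y^2$. This gives the count in part (b).

Suppose that $\mathcal{L}(s,\tau)$ has a zero $\beta+it$ in the disk of Lemma~\ref{lem:bounds}. Then $|t|\leq1/\log Q(\tau)$. The twist $\tau_0=\tau\otimes|\cdot|^{it}$ satisfies $\mathcal{L}(\beta,\tau_0)=0$ and
\[
1-\beta\leq\frac{2c_1}{\log Q(\tau)}\leq\frac{c_0}{2\log Q(\tau_0)}.
\]
So $\tau_0\in\mathcal{E}$. For all other $\tau$, Lemma~\ref{lem:bounds} applies. This proves part (b).

\subsection{Arbitrary twists}
If $d>\kappa(nn')$, then $\tau$ is large. Part (c) follows from part (a), after rescaling $\epsilon$, because
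\[
M(\tau)\leq c_2\,\epsilon^{-1}Q(\tau)^{2\epsilon/d},\qquad\log Q(\tau)\leq\epsilon^{-1}Q(\tau)^\epsilon.
\]

Now let $d\leq\kappa(nn')$ and $\tau=\Ind_{W_K}^{W_F}\theta$. Let $\pi_1\boxplus\dots\boxplus\pi_J$ be the automorphic induction of $\pi_K\otimes\theta$ to $F$. Then
\[
\mathcal{L}(s,\tau)=\prod_jL(s,\pi_j\times\pi').
\]
Both $J$ and the ranks of the $\pi_j$ are at most $n\kappa(nn')$, and $C(\pi_j)\leq Q(\tau)^{O(1)}$. Applying \eqref{eq:Thorner} to each factor, with a smaller $\epsilon$, completes the proof. \qed

\section{Proof of Theorem~\ref{thm:PNT}}\label{sec:PNT}

In this section, constants may depend effectively on $(\pi,\pi')$. Put $U=\sqrt{(\log x)/d}$ and $T=e^U$. Since $d\leq\log C(\tau)\leq\sqrt{\log x}$, we have $U\geq(\log x)^{1/4}$.

If $|t|\leq T+1$, then $\log Q(\tau\otimes|\cdot|^{it})\ll dU$ by \eqref{eq:tauconductor}. Let $c>0$ be sufficiently small. By Theorem~\ref{thm:main}(a), the entire function $\mathcal{L}(s,\tau)$ satisfies $\log|\mathcal{L}(s,\tau)|\ll dU$ in the region $\Re s\geq1-2c/(dU)$, $|\Im s|\leq T+1$. The Borel--Carath\'eodory theorem gives
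\[
\frac{\mathcal{L}'}{\mathcal{L}}(s,\tau)\ll(dU)^2\leq(\log x)^2,\qquad\Re s\geq1-\frac c{dU},\quad|\Im s|\leq T.
\]

By \cite[Corollary~3.4]{HT}, there is an $a=a(n,n',[F:\Q])>0$ such that
\begin{equation}\label{eq:BT}
\sum_{X<\N\ka\leq X+Y}|\Lambda_{\pi\times\pi'}(\ka)|\ll Y,\qquad X\geq1,\quad X^{1-a}\leq Y\leq X.
\end{equation}
Together with \eqref{eq:coefficients}, this shows that $\mathcal{L}'/\mathcal{L}\ll d\log x\leq(\log x)^2$ on the whole line $\Re s=1+1/\log x$.

Let $y=xe^{-cU/2}$. Let $\phi$ be the continuous function that equals $1$ on $[0,x]$, is linear on $[x,x+y]$, and vanishes afterwards. Its Mellin transform is $O(x^{1+\Re s}/(y|s|^2))$ for $\frac12\leq\Re s\leq2$. We apply Mellin inversion on the line $\Re s=1+1/\log x$ and move the segment $|\Im s|\leq T$ to $\Re s=1-c/(dU)$. Since $x^{-c/(dU)}=e^{-cU}$, we find that
\[
\sum_\ka\Lambda_{\pi\times\pi'\times\tau}(\ka)\phi(\N\ka)\ll\frac{x^2}{y}(\log x)^2\bigl(e^{-cU}+T^{-1}\bigr)\ll y(\log x)^2.
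\]
By \eqref{eq:coefficients} and \eqref{eq:BT}, the ideals with $x<\N\ka\leq x+y$ contribute $O(dy+dx^{1-2\vartheta})$. The factors $d$ and $(\log x)^2$ are $O(e^{cU/4})$, so the theorem holds with $c_4=c/4$. \qed

\section{Proof of Theorem~\ref{thm:fields}}\label{sec:fields}

For part (a), put $X=(C(\pi)C(\pi'))^{[K:F]}C(\theta)$. Write the tower as $F=F_0\subset\dots\subset F_h=K$, with cyclic steps of prime degree. By descending induction, we construct characters $\theta_i$ of $W_{F_i}$ that restrict to $\theta$ and satisfy $\mathcal{L}(\beta,\theta_i)=0$. We start with $\theta_h=\theta$. Any such $\theta_i$ is a summand of $\Ind_{W_K}^{W_{F_i}}\theta$, so $C(\theta_i)\leq C(\theta)^2$ by \eqref{eq:tauconductor}.

Given $\theta_i$ with $i\geq1$, put $k=F_{i-1}$ and $\xi=\Ind_{W_{F_i}}^{W_k}\theta_i$. Since $r=1$, the representations $\pi_k$ and $\pi'_k$ are cuspidal and remain so in every tower over $k$. By \eqref{eq:BCconductor} and $D_k^{[F_i:k]}\leq D_K$, we have
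\[
(C(\pi_k)C(\pi'_k))^{[F_i:k]}C(\xi)\leq X^{O(1)}.
\]
If $\xi$ were irreducible, then it would be large over $k$. Since $c_1$ does not depend on the base field, Theorem~\ref{thm:main}(a) would contradict $\mathcal{L}(\beta,\xi)=0$, provided that $c_5$ is small enough. So $\xi$ is reducible, and it is therefore the direct sum of the extensions of $\theta_i$ to $W_k$. One of these extensions inherits the zero $\beta$, and we take it as $\theta_{i-1}$. Then $\chi=\theta_0$ has the required properties.

For part (b), fix a tower $E/F$ that maximizes the total number of cuspidal constituents of $\pi_E$ and $\pi'_E$. These constituents remain cuspidal in every tower over $E$. Let $\theta'$ be the restriction of $\theta$ to $W_{KE}$. By \eqref{eq:BCconductor}, \eqref{eq:compositum}, and $[K:F]\leq\log C(\theta)$, we have
\[
[KE:E]+\log C(\theta')\ll_{\pi,\pi'}\log C(\theta).
\]

Suppose that $\mathcal{L}(s,\theta)$ has a zero in $[1-\delta,1)$, where $0<\delta<1$. By \eqref{eq:monotone}, so does $\mathcal{L}(s,\theta')$. Hence so does $L(s,\rho_{KE}\times(\rho'_{KE}\otimes\theta'))$, for some constituents $\rho$ of $\pi_E$ and $\rho'$ of $\pi'_E$. We apply part (a) to $(\rho,\rho')$ over $E$. Either $\delta\gg_{\pi,\pi'}1/\log C(\theta)$, or this zero belongs to $L(s,\rho\times(\rho'\otimes\chi))$ for a character $\chi$ of $W_E$ with $\log C(\chi)\ll_{\pi,\pi'}\log C(\theta)$. In the second case, we apply \eqref{eq:HT} over $E$ with a smaller $\epsilon$. In both cases $\delta\gg_{\pi,\pi',\epsilon}C(\theta)^{-\epsilon}$, as required. \qed

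\end{document}
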